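\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\dhsic}{\operatorname{dHSIC}}
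\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{Minimax Rates for Kernel-based Tests of Joint Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many random variables can be tested for joint independence from
$n$ observations with the $d$-variable Hilbert-Schmidt independence criterion
(dHSIC). Existing power guarantees treat $d$ as a constant. We determine the
minimax separation rate in the distance $\sqrt{\dhsic}$ as a function of $n$,
$d$ and the two error probabilities $\alpha$ and $\beta$. For Gaussian kernels
it equals, up to universal constants,
\[
  \min\Big\{1,\ \sqrt{\log(1/(\alpha\beta))/n}+d\log(1/\beta)/n\Big\}.
\]
For fixed $\alpha$ and $\beta$, the usual permutation and bootstrap tests detect
all alternatives at this separation. They are thus uniformly consistent when
$d=o(n)$, and no test with valid level does better. A multiscale permutation
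test attains the rate in all four parameters. We also show that the minimax rate
for estimating $\sqrt{\dhsic}$ is $\min\{1,\sqrt{d/n}\}$, so testing is strictly
easier than estimation when $1\ll d\ll n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given $n$ iid copies of a random vector $\vX=(X^1,\dots,X^d)$, we want to decide
whether its components are jointly independent. Extending the criterion of
\citet{gretton}, \citet{pfister} measure dependence by dHSIC, the squared
distance between the kernel mean embeddings of the joint law and of the product
of its marginals. Their main theorem on power says that the bootstrap test based
on dHSIC is pointwise consistent: for a fixed $d$ and a fixed alternative, the
probability of rejection tends to one. It leaves open how large the sample has
to be. In particular, it gives no information when $d$ is large, as happens when
one checks the residuals of a large structural equation model.

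The theorem has since been strengthened in two steps. \citet{rindt} prove
pointwise consistency of the permutation test. \citet[Section~4.1]{liu}, whose
work is closest to ours, obtain a uniform guarantee as the non-private case of a
result on differentially private tests; the case $d=2$ is due to \citet{kim}.
They show that, for bounded nonnegative kernels and
$B\geq6\alpha^{-1}\log(2/\beta)$ random permutations, the level $\alpha$
permutation test has power $1-\beta$ once $\sqrt{\dhsic}$ exceeds a constant
times $\sqrt{\log(1/(\alpha\beta))/n}$. They also give a lower bound of order
$\sqrt{\log(1/(\alpha+\beta))/n}$. The dependence of the constants on $d$ is not
tracked. Their bounded differences constant for the statistic is $2d/n$. In
McDiarmid's inequality this gives deviations of order $d/\sqrt n$, which is
informative only for $d\ll\sqrt n$.

The situation for estimation is similar. The rate $n^{-1/2}$ is minimax optimal
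for $\sqrt{\dhsic}$ \citep{kalinke,cribeiro}, but the known lower bounds do not
grow with $d$. The guarantees for the martingale test of \citet{laumann} are
likewise for fixed $d$.

A separate line of work considers smooth densities that are separated from
independence in $L^2$, and lets the bandwidth shrink with $n$
\citep{li,albert,liu}. We do not treat that problem. Here the separation is
measured by dHSIC itself, and no smoothness is assumed.

\subsection{Contribution}

We find the sharp dependence on the number of variables. In this overview the
kernels are Gaussian, with arbitrary bandwidths.

Theorem~\ref{thm:power} replaces pointwise consistency by a finite sample
guarantee for both the bootstrap and the permutation test. For fixed error
probabilities, a separation of order $n^{-1/2}+d/n$ suffices, with any number
$B\geq1/\alpha-1$ of resamples. Theorem~\ref{thm:minimax} shows that no test
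with valid level can improve on this. It gives the minimax rate in $n$, $d$,
$\alpha$ and $\beta$ simultaneously, together with a test attaining it. Thus up
to $\sqrt n$ variables can be tested at the same rate as two, and uniform
consistency is possible exactly when $d=o(n)$ (Corollary~\ref{cor:consistency}).
For a bound of the form given by \citet{liu}, these results show that the best
constant is of order $\sqrt d$.

The testing rate cannot be reached by bounding the estimation error, because
that error is of the larger order $\sqrt{d/n}$ for every estimator
(Theorem~\ref{thm:estimation}). We use two other ingredients. One is a
concentration inequality for the resampled statistic that does not involve $d$
at all (Theorem~\ref{thm:null}). The other is an anti-concentration inequality
under the alternative (Theorem~\ref{thm:alternative}). Both rest on a bound for
long tensor products, Lemma~\ref{lem:tensor}.

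\section{Hilbert-Schmidt independence criterion for many variables}

\subsection{Definition of dHSIC and effective number of variables}

All upper bounds hold in the following setting. A superscript $j$ is an index.

\begin{setting}[bounded kernels]\label{set:bounded}
Let $d\geq2$. For $j\in\{1,\dots,d\}$, let $k^j$ be a continuous positive
semi-definite kernel on a separable metric space $\cX^j$ with $k^j(x,x)\leq1$
for all $x$. Write $\cH^j$ for its reproducing kernel Hilbert space and
$k^j_x\coloneqq k^j(x,\cdot)$. For $\vx\in\cX\coloneqq\cX^1\times\dots\times\cX^d$
put $\vk_\vx\coloneqq\bigotimes_jk^j_{x^j}$, an element of the Hilbert tensor
product $\cH\coloneqq\bigotimes_j\cH^j$. The observations $\vX_1,\dots,\vX_n$ are
iid with an arbitrary Borel law $P$ on $\cX$.
\end{setting}

Any bounded kernels can be rescaled to fit this setting, which does not change
the resampling tests based on dHSIC. All the Hilbert spaces are separable. Define
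\[
  \omega_j\coloneqq1-\inf_{x,y\in\cX^j}k^j(x,y)\in[0,2],\qquad
  D\coloneqq\sum_{j=1}^d\omega_j\leq2d .
\]
We call $D$ the \emph{effective number of variables}. The lower bounds require
two of the kernels to be non-constant.

\begin{setting}[normalized kernels]\label{set:normalized}
In addition to Setting~\ref{set:bounded}, $k^j(x,x)=1$ for all $j$ and $x$, and
$\kappa\coloneqq\max_{j\neq l}\sqrt{\omega_j\omega_l}>0$.
\end{setting}

Gaussian and Laplace kernels on Euclidean spaces satisfy
Setting~\ref{set:normalized} with $D=d$ and $\kappa=1$, whatever the bandwidths.
So does the kernel $\mathbf 1_{\{x=y\}}$ on countable sets with at least two
elements.

Let $\Pi(P)\coloneqq\int\vk_\vx\,P(\mathrm d\vx)$ be the mean embedding, let
$P^\otimes$ be the product of the marginals of $P$, and let $H_0$ be the set of
product laws on $\cX$. Put
\[
  \delta(P)\coloneqq\norm{\Pi(P)-\Pi(P^\otimes)},\qquad
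  \delta_0(P)\coloneqq\inf_{Q\in H_0}\norm{\Pi(P)-\Pi(Q)} .
\]
Then $\dhsic(P)=\delta(P)^2$ and $\delta_0(P)\leq\delta(P)\leq2$. If the product
kernel is characteristic, meaning that $\Pi$ is injective, then $\delta(P)>0$ for
every $P\notin H_0$. Our theorems do not need this property.

\subsection{Estimating dHSIC}

Let $\widehat P_n$ be the empirical law of the sample and put
\[
  T_n\coloneqq\delta(\widehat P_n)
  =\norm[\bigg]{\frac1n\sum_{i=1}^n\bigotimes_{j=1}^dk^j_{X_i^j}
   -\bigotimes_{j=1}^d\frac1n\sum_{i=1}^nk^j_{X_i^j}} .
\]
Its square is the V-statistic $\widehat{\dhsic}_n$ of \citet{pfister}. They set
the statistic to zero for $n<2d$, whereas we use the formula for every $n$.

\begin{theorem}[minimax rate of estimation]\label{thm:estimation}
\leavevmode
\begin{itemize}
\item[(i)] In Setting~\ref{set:bounded}, for all $P$, $n$ and $u>0$,
\[
  \P\Big(\abs{T_n-\delta(P)}>(3+8\sqrt D)\sqrt{u/n}\Big)\leq6e^{-u}.
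\]
\item[(ii)] There is a universal constant $c>0$ such that in
Setting~\ref{set:normalized}, for all $n$, all $\beta\in(0,1/4]$ and every
estimator $\widehat\delta_n$, some law $P$ satisfies
\[
  \P\Big(\abs{\widehat\delta_n-\delta(P)}\geq
  c\kappa\min\big\{1,\sqrt{(1+D)\log(1/\beta)/n}\big\}\Big)>\beta .
\]
\end{itemize}
\end{theorem}

The two parts are proved in Appendices~\ref{app:linear} and~\ref{app:lowerest}.

\section{Statistical tests for joint independence}

A possibly randomized test has \emph{valid level} $\alpha$ if it rejects with
probability at most $\alpha$ under every $P\in H_0$. Its \emph{type II error} at
$P$ is the probability that it does not reject. The \emph{minimax separation}
$\rho^*_n(\alpha,\beta)$ is the infimum of all $\rho>0$ for which some test with
valid level $\alpha$ has type II error at most $\beta$ at every $P$ with
$\delta(P)\geq\rho$. We will compare it with
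\begin{equation}\label{eq:rate}
  r_n(\alpha,\beta)\coloneqq\sqrt{\frac{\log(1/(\alpha\beta))}{n}}
  +\frac{D\log(1/\beta)}{n}.
\end{equation}
The table lists the guarantees, with universal constants omitted.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
\textbf{Hypothesis test}&\textbf{separation in $\delta$}&\textbf{level}\\\hline
Permutation&$r_n/\beta$ suffices (Thm.~\ref{thm:power})&valid\\\hline
Bootstrap&$r_n/\beta$ suffices (Thm.~\ref{thm:power})&see Rem.~\ref{rem:scope}\\\hline
Multiscale permutation&$r_n$ suffices (Thm.~\ref{thm:minimax})&valid\\\hline
Any test&$\kappa\min\{1,r_n\}$ is needed (Thm.~\ref{thm:minimax})&valid\\\hline
\end{tabular}
\end{center}

\subsection{Finite sample behavior of the test statistic}

Given data $\vx_1,\dots,\vx_n$ and random maps $\Psi^1,\dots,\Psi^d$ from
$\{1,\dots,n\}$ to itself, the resampled data set has the rows
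$(x^1_{\Psi^1(i)},\dots,x^d_{\Psi^d(i)})$, $i=1,\dots,n$. The maps are
independent of each other and of the data. They are uniform on all bijections
for \emph{permutation} resampling, and uniform on all maps for \emph{bootstrap}
resampling. A star marks a statistic evaluated on the resampled data.

\begin{theorem}[dimension-free bound for the resampled statistic]\label{thm:null}
In Setting~\ref{set:bounded}, fix any $\vx_1,\dots,\vx_n\in\cX$. For both
resampling methods and all $t>0$,
\[
  \E\big(n(T_n^*)^2\big)\leq2\qquad\text{and}\qquad
  \P(T_n^*\geq t)\leq2\exp(-nt^2/2500).
\]
The same bounds hold for $T_n$ under every $P\in H_0$.
\end{theorem}

The proof, in Appendix~\ref{app:null}, reveals the permuted data one row at a
time. This martingale method for permutations goes back to \citet{maurey}. The
usual bound on the increments is of order $d$. We show that they have
exponential tails on a scale independent of $d$. Concentration inequalities for
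permuted dHSIC with fixed $d$ are given by \citet{liu}. For $d=2$, a bound on the
mean can be found in \citet[Appendix~A]{sutherland}.

Under an alternative, $T_n$ may fluctuate by much more than $\delta(P)$. The next
result shows that it is still unlikely to be close to zero.

\begin{theorem}[anti-concentration under the alternative]\label{thm:alternative}
There is a universal constant $C_1$ such that in Setting~\ref{set:bounded}, for
all $n$, all $P$ with $\delta(P)>0$, all $t\geq0$ and all $u\geq1$,
\[
  \P(T_n\leq t)\leq4e^{-u}+\frac{C_1}{\delta(P)}\Big(t+\frac{(1+D)u}{n}\Big).
\]
\end{theorem}

The reason is that, up to an error of order $D/n$, the fluctuation is an average
of iid terms. If its variance is small, it cannot cancel the signal. If its
variance is large, it is too spread out to cancel the signal accurately.
Appendix~\ref{app:alternative} contains the details.

\subsection{Resampling tests}

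\begin{definition}[resampling tests]\label{def:tests}
Let $\alpha\in(0,1)$, let $S$ be a statistic and choose one of the two resampling
methods. The \emph{exact} test rejects if $S$ exceeds the $(1-\alpha)$-quantile
of the conditional law of $S^*$ given the data. The \emph{Monte-Carlo} test draws
$B\geq1/\alpha-1$ conditionally independent copies $S^*_1,\dots,S^*_B$ and rejects
if
\[
  \frac{1+\abs{\{b:S^*_b\geq S\}}}{1+B}\leq\alpha .
\]
\end{definition}

For smaller $B$ the Monte-Carlo test could never reject. Every statement below
applies to both versions. The choice $S=nT_n^2$ gives the permutation and
bootstrap tests for dHSIC of \citet{pfister}. With permutation resampling, the
level is valid for any statistic $S$ by the classical invariance argument
\citep[see][Theorems~1 and~2]{rindt}.

\begin{theorem}[uniform power of the permutation and bootstrap tests]\label{thm:power}
There is a universal constant $C$ with the following property. In
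Setting~\ref{set:bounded}, let $n\geq1$, $\alpha\in(0,1)$ and $\beta\in(0,1/4]$.
The permutation test and the bootstrap test for dHSIC have type II error at most
$\beta$ at every $P$ that satisfies at least one of
\begin{itemize}
\item[(a)] $\delta(P)\geq C\,r_n(\alpha,\beta)/\beta$,
\item[(b)] $\delta(P)\geq100\sqrt{\big(\log(1/(\alpha\beta))+D\log(1/\beta)\big)/n}$,
\item[(c)] $\delta_0(P)\geq100\sqrt{\log(1/(\alpha\beta))/n}$.
\end{itemize}
\end{theorem}

We prove this in Appendix~\ref{app:power}. Condition (a) gives the rate
$n^{-1/2}+D/n$. Condition (b) shows that the type II error at a fixed $P$ with
$\delta(P)>0$ decays exponentially in $n$. It therefore contains the consistency
theorems of \citet{pfister} and \citet{rindt}, and it gives the non-private rate
of \citet{liu} with a constant of order $\sqrt d$. Condition (c) shows that a law
far from \emph{all} product laws is detected however large $d$ is.

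\subsection{Multiscale test and minimax rate}

To remove the factor $1/\beta$ in (a), we also evaluate dHSIC on blocks of the
sample. The devices involved are known: blocks improve error probabilities as in
the median-of-means method \citep{nemirovsky}, block kernel statistics appear in
\citet{zaremba}, and additive corrections across scales appear in
\citet{duembgen}.

\begin{definition}[multiscale permutation test]\label{def:multiscale}
For $K\in\{1,2,4,8,\dots\}$ with $K\leq n$, put $m_K\coloneqq\lfloor n/K\rfloor$.
For $b\in\{1,\dots,K\}$, let $T_{K,b}$ be the statistic $T_{m_K}$ computed from the
rows in $I_{K,b}\coloneqq\{(b-1)m_K+1,\dots,bm_K\}$. The \emph{multiscale
permutation test} is the test of Definition~\ref{def:tests} with permutation
resampling and the statistic
\[
  S_n\coloneqq\max_K\bigg\{\sum_{b=1}^Km_KT_{K,b}^2-3K\bigg\}.
\]
\end{definition}

The test depends on neither $\beta$ nor $D$.

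\begin{theorem}[minimax separation rate]\label{thm:minimax}
There are universal constants $c,C>0$ such that the following holds for all $n$.
\begin{itemize}
\item[(i)] In Setting~\ref{set:bounded}, let $\alpha\in(0,1)$ and
$\beta\in(0,1/4]$. The multiscale permutation test has valid level $\alpha$, and
its type II error is at most $\beta$ whenever $\delta(P)\geq C\,r_n(\alpha,\beta)$.
\item[(ii)] In Setting~\ref{set:normalized}, for all $\alpha,\beta\in(0,1/4]$,
\[
  c\kappa\min\{1,r_n(\alpha,\beta)\}\leq\rho_n^*(\alpha,\beta)
  \leq C\min\{1,r_n(\alpha,\beta)\}.
\]
\end{itemize}
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:multiscale} and the lower bound
in Appendix~\ref{app:lowertest}. The second term in \eqref{eq:rate} is caused by
rare events on which all variables change together. An event of probability $p$
can shift the embedded product of the marginals by an amount of order $pD$, yet
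it is missing from the sample with probability $(1-p)^n$.

\begin{corollary}[uniform consistency]\label{cor:consistency}
Fix $\alpha\in(0,1/4]$. For each $n$ take $d_n$ kernels as in
Setting~\ref{set:normalized}, with constants $D_n$ and $\kappa_n$ such that
$\inf_n\kappa_n>0$. Let $0<\rho_n<c\kappa_n$, with $c$ from
Theorem~\ref{thm:minimax}. Call a sequence of tests uniformly consistent if its
maximal type II error over $\{P:\delta(P)\geq\rho_n\}$ tends to zero. The
following are equivalent:
\begin{itemize}
\item[(i)] some sequence of tests with valid level $\alpha$ is uniformly consistent;
\item[(ii)] the permutation test for dHSIC is uniformly consistent;
\item[(iii)] $\sqrt n\rho_n\to\infty$ and $n\rho_n/D_n\to\infty$.
\end{itemize}
Under (iii), the bootstrap test for dHSIC is uniformly consistent as well.
\end{corollary}

\begin{proof}
Under (iii), condition (a) of Theorem~\ref{thm:power} eventually holds on
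$\{\delta\geq\rho_n\}$ for each fixed $\beta$. This gives (ii) and the claim on
the bootstrap. Clearly (ii) implies (i). Under (i), for each $\beta\leq1/4$ we
eventually have $c\kappa_n>\rho_n\geq c\kappa_n\min\{1,r_n(\alpha,\beta)\}$. Hence
$\rho_n\geq c\kappa_n\sqrt{\log(1/\beta)}\,(n^{-1/2}+D_n/n)$ for large $n$, and
letting $\beta\to0$ gives (iii).
\end{proof}

For Gaussian kernels and a small constant $\rho_n=\rho$, condition (iii) reads
$d_n=o(n)$.

\begin{remark}[scope of the results]\label{rem:scope}
For the bootstrap we prove statements about power only. Its pointwise asymptotic
level for fixed $d$ is treated by \citet{pfister}, and we make no claim about its
level when $d$ grows. We do not claim that the factor $1/\beta$ in
Theorem~\ref{thm:power}(a) is sharp. The constants are large and have not been
optimized.
\end{remark}

\section{Implementation}

\subsection{Computational cost}

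The statistic $T_m^2$ is obtained from $d$ Gram matrices in $O(dm^2)$ operations
\citep{pfister}. Since $\sum_KKm_K^2\leq2n^2$, the multiscale statistic needs at
most twice as many Gram matrix entries as dHSIC, and it costs $O(dn^2)$.

\subsection{Choice of kernel}

The kernels may depend on $n$ and $d$, but our power bounds assume that they do
not depend on the data. The kernel also sets the scale of $\delta$. With a fixed
bandwidth, $\delta(P)$ is exponentially small in $d$ for many laws, so one may
want the bandwidth to grow with $d$. On bounded domains this also reduces $D$.
For example, $k^j(x,y)=\exp(-(x-y)^2/d)$ on $[0,1]$ gives $D\leq1$, and all our
upper bounds are then free of $d$. In this example $\kappa$ is small, and the
bounds in Theorem~\ref{thm:minimax}(ii) no longer match.

\section{Summary}

For the standard kernels we have determined the minimax rates for testing and
for estimation in the distance $\sqrt{\dhsic}$
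(Theorems~\ref{thm:minimax} and~\ref{thm:estimation}). For fixed error
probabilities and $d\leq n$, they are $n^{-1/2}+d/n$ and $\sqrt{d/n}$. The usual
permutation and bootstrap tests have power at the first rate
(Theorem~\ref{thm:power}), and the V-statistic attains the second. A multiscale
permutation test is optimal in the error probabilities as well.

\begin{thebibliography}{99}
\small
\bibitem[Albert et~al.(2022)]{albert}
M.~Albert, B.~Laurent, A.~Marrel and A.~Meynaoui. Adaptive test of independence
based on HSIC measures. \emph{Ann. Statist.}, 50:858--879, 2022.
\bibitem[Boucheron et~al.(2013)]{blm}
S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford
University Press, 2013.
\bibitem[Cribeiro-Ramallo et~al.(2026)]{cribeiro}
J.~Cribeiro-Ramallo, F.~Kalinke and Z.~Szab\'o. Minimax lower bounds of kernel
discrepancy estimation: MMD, HSIC, KSD. arXiv:2607.24235, 2026.
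\bibitem[Domingo-Enrich et~al.(2023)]{domingo}
C.~Domingo-Enrich, R.~Dwivedi and L.~Mackey. Compress then test: powerful kernel
testing in near-linear time. In \emph{AISTATS}, 2023.
\bibitem[D\"umbgen and Spokoiny(2001)]{duembgen}
L.~D\"umbgen and V.~G. Spokoiny. Multiscale testing of qualitative hypotheses.
\emph{Ann. Statist.}, 29:124--152, 2001.
\bibitem[Gretton et~al.(2005)]{gretton}
A.~Gretton, O.~Bousquet, A.~Smola and B.~Sch\"olkopf. Measuring statistical
dependence with Hilbert-Schmidt norms. In \emph{Algorithmic Learning Theory}, 2005.
\bibitem[Kalinke and Szab\'o(2024)]{kalinke}
F.~Kalinke and Z.~Szab\'o. The minimax rate of HSIC estimation for
translation-invariant kernels. arXiv:2403.07735, 2024.
\bibitem[Kim and Schrab(2023)]{kim}
I.~Kim and A.~Schrab. Differentially private permutation tests: applications to
kernel methods. arXiv:2310.19043, 2023.
\bibitem[Laumann et~al.(2026)]{laumann}
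F.~Laumann, Z.~Liu and M.~Barahona. A martingale kernel independence test.
arXiv:2605.22549, 2026.
\bibitem[Li and Yuan(2019)]{li}
T.~Li and M.~Yuan. On the optimality of Gaussian kernel based nonparametric tests
against smooth alternatives. arXiv:1909.03302, 2019.
\bibitem[Liu et~al.(2025)]{liu}
X.~Liu, Y.~Chen, J.-T. Zhang and W.~Xu. Differentially private joint independence
test. arXiv:2503.18721, 2025.
\bibitem[Maurey(1979)]{maurey}
B.~Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris},
288:679--681, 1979.
\bibitem[Nagaev(1965)]{nagaev}
S.~V. Nagaev. Some limit theorems for large deviations. \emph{Theory Probab.
Appl.}, 10:214--235, 1965.
\bibitem[Nemirovsky and Yudin(1983)]{nemirovsky}
A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency
in Optimization}. Wiley, 1983.
\bibitem[Petrov(1975)]{petrov}
V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
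\bibitem[Pfister et~al.(2018)]{pfister}
N.~Pfister, P.~B\"uhlmann, B.~Sch\"olkopf and J.~Peters. Kernel-based tests for
joint independence. \emph{J. R. Stat. Soc. B}, 80:5--31, 2018. arXiv:1603.00285.
\bibitem[Pinelis(1994)]{pinelis}
I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.}, 22:1679--1706, 1994.
\bibitem[Rindt et~al.(2020)]{rindt}
D.~Rindt, D.~Sejdinovic and D.~Steinsaltz. Consistency of permutation tests for
HSIC and dHSIC. arXiv:2005.06573, 2020.
\bibitem[Romano(1988)]{romano}
J.~P. Romano. A bootstrap revival of some nonparametric distance tests.
\emph{J. Amer. Statist. Assoc.}, 83:698--708, 1988.
\bibitem[Sutherland(2026)]{sutherland}
D.~J. Sutherland. Conditional independence is not (quite) pointwise testable.
arXiv:2609.24221, 2026.
\bibitem[Zaremba et~al.(2013)]{zaremba}
W.~Zaremba, A.~Gretton and M.~Blaschko. B-test: a non-parametric, low variance
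kernel two-sample test. In \emph{NIPS}, 2013.
\end{thebibliography}

\appendix

\section{Auxiliary results}

\subsection{Known inequalities}

Put $\Lambda(x)\coloneqq e^x-1-x$. This function is increasing on $[0,\infty)$,
and its power series shows that $\Lambda(ax)\leq a^2\Lambda(x)$ for $x\geq0$ and
$a\in[0,1]$. We use four published results.

\begin{itemize}
\item[(I1)] \citet[Theorem~3.1]{pinelis}. Let $(M_i,\cF_i)_{i=0}^n$ be a
martingale in a separable Hilbert space, and let $\lambda,w>0$ be constants with
$\sum_i\E(\Lambda(\lambda\norm{M_i-M_{i-1}})\mid\cF_{i-1})\leq w$ almost surely.
Then $\P(\norm{M_n-M_0}\geq y)\leq2e^{-\lambda y+w}$ for all $y\geq0$.
\item[(I2)] \citet[Theorem~3.5]{pinelis}. The average $\bar Y$ of $n$ iid centered
vectors of norm at most $b$ in a separable Hilbert space satisfies
$\P(\norm{\bar Y}>b\sqrt{2u/n})\leq2e^{-u}$ for all $u>0$.
\item[(I3)] Bernstein's inequality \citep[Section~2.8]{blm}. The average $\bar Y$
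of $n$ iid centered real variables, bounded by $b$ in absolute value and with
variance at most $\sigma^2$, satisfies
$\P(\abs{\bar Y}>\sqrt{2\sigma^2u/n}+bu/n)\leq2e^{-u}$ for all $u>0$.
\item[(I4)] The non-uniform Berry-Esseen bound (\citealp{nagaev};
\citealp[Chapter~V]{petrov}). There is a universal constant $C_0$ such that the
average $\bar Y$ of $n$ iid centered real variables $Y_i$ with variance
$\sigma^2>0$ satisfies, for all $x\in\R$,
\[
  \abs[\big]{\P(\sqrt n\,\bar Y/\sigma\leq x)-\Phi(x)}
  \leq\frac{C_0\,\E\abs{Y_1}^3}{\sigma^3\sqrt n\,(1+\abs x)^3}.
\]
Here $\Phi$ is the standard normal distribution function. Taking left limits
gives the same bound with a strict inequality inside the probability.
\end{itemize}

\subsection{Expansion of a tensor product}

\begin{lemma}[remainder of a tensor product]\label{lem:tensor}
Let $\mu^j,v^j\in\cH^j$ and write
$G(s)\coloneqq\bigotimes_{j=1}^d(\mu^j+sv^j)=\sum_{l=0}^ds^lG_l$. Put
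\[
  L\coloneqq\sum_j\big(1-\norm{\mu^j}^2\big),\qquad
  A\coloneqq\sum_j\ip{\mu^j,v^j},\qquad V\coloneqq\sum_j\norm{v^j}^2 .
\]
Suppose that $\tau>0$ satisfies $-L+2\tau\abs A+\tau^2V\leq2$. Then, for
$q\in\{1,2\}$ and all real $s$ with $\abs s\leq\tau/2$,
\[
  \norm[\Big]{\sum_{l\geq q}s^lG_l}\leq4(\abs s/\tau)^q .
\]
\end{lemma}

\begin{proof}
Complexify the Hilbert spaces. For $z\in\mathbb C$ with $\abs z=\tau$, apply
$x\leq e^{x-1}$ to each of the nonnegative factors below:
\[
  \norm{G(z)}^2=\prod_j\Big(\norm{\mu^j}^2+2\operatorname{Re}(z)\ip{\mu^j,v^j}
  +\tau^2\norm{v^j}^2\Big)\leq\exp\big(-L+2\tau\abs A+\tau^2V\big)\leq e^2 .
\]
Averaging over the circle gives $\sum_l\tau^{2l}\norm{G_l}^2\leq e^2$. By the
Cauchy-Schwarz inequality,
\[
  \sum_{l\geq q}\abs s^l\norm{G_l}
  \leq e\Big(\sum_{l\geq q}(\abs s/\tau)^{2l}\Big)^{1/2}
  \leq\frac{2e}{\sqrt3}(\abs s/\tau)^q\leq4(\abs s/\tau)^q .\qedhere
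\]
\end{proof}

We also record an elementary fact. If $v^j=y^j-\mu^j$ with $\norm{y^j}\leq1$, then
expanding the inner products gives
\begin{equation}\label{eq:W}
  A=L-W\quad\text{and}\quad V\leq2W-L,\qquad\text{where }
  W\coloneqq\sum_j\big(1-\ip{\mu^j,y^j}\big).
\end{equation}

\section{Proofs of the upper bounds}

\subsection{The resampled statistic}\label{app:null}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
It suffices to treat permutation resampling. Indeed, under a product law the
permuted sample has the same distribution as the sample, so the bounds pass to
$T_n$ by averaging over the data. A bootstrap resample is an iid sample from the
product law $\widehat P_n^\otimes$, so it is covered as well. Since $T_1=0$, we may
assume $n\geq2$.

Put $Y_i^j\coloneqq k^j(x^j_{\Psi^j(i)},\cdot)$ and
$Y_i\coloneqq\bigotimes_jY_i^j$. Let $\cF_i$ be generated by $\Psi^j(l)$ for
$l\leq i$ and $j\leq d$. For $0\leq i<n$, the vector
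$\mu_i^j\coloneqq(n-i)^{-1}\sum_{l>i}Y_l^j$ is $\cF_i$-measurable and has norm at
most one. Given $\cF_i$, and for any $l>i$, the vectors $Y_l^1,\dots,Y_l^d$ are
independent with means $\mu_i^1,\dots,\mu_i^d$. The martingale
$M_i\coloneqq\E(\sum_{l=1}^nY_l\mid\cF_i)$ therefore satisfies
\[
  M_i=\sum_{l\leq i}Y_l+(n-i)\bigotimes_j\mu_i^j\quad(0\leq i<n),\qquad
  M_n=M_{n-1},\qquad nT_n^*=\norm{M_n-M_0}.
\]

\emph{Second moment.} Let $a_j\coloneqq\E\norm{Y_1^j}^2$ and
$b_j\coloneqq\norm{\mu_0^j}^2$, so that $0\leq b_j\leq a_j\leq1$. Expanding
$\norm{\sum_iY_i^j}^2=n^2b_j$ gives
\[
  c_j\coloneqq\E\ip{Y_1^j,Y_2^j}=\frac{nb_j-a_j}{n-1}\in\Big[-\frac1{n-1},\,b_j\Big].
\]
Since the permutations are independent,
\[
  \E\big(n(T_n^*)^2\big)=\prod_ja_j+(n-1)\prod_jc_j-n\prod_jb_j .
\]
If all $c_j\geq0$, then $\prod_jc_j\leq\prod_jb_j$ and the right side is at most
$1$. Otherwise $\abs{\prod_jc_j}\leq1/(n-1)$ and it is at most $2$.

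\emph{Increments.} Fix $1\leq i<n$ and condition on $\cF_{i-1}$. Use the notation
of Lemma~\ref{lem:tensor} and \eqref{eq:W} with $\mu^j=\mu_{i-1}^j$ and
$y^j=Y_i^j$. With $s\coloneqq1/(n-i)$ we have $\mu_i^j=\mu^j-sv^j$, and hence
\begin{equation}\label{eq:increment}
  M_i-M_{i-1}=G(1)-G(0)+\frac{G(-s)-G(0)}{s}.
\end{equation}
The tensors $G(1)$, $G(0)$ and $G(-s)$ have norm at most one.

The variable $W$ is a sum of independent terms with values in $[0,2]$, and its
mean is $L\geq0$. Convexity gives $e^{w/2}\leq1+(e-1)w/2$ on $[0,2]$, so the
conditional mean of $e^{W/2}$ is at most $e^{(e-1)L/2}\leq e^L$. Thus
$Z\coloneqq\max\{W-2L,0\}$ satisfies
\begin{equation}\label{eq:Z}
  \P(Z\geq z\mid\cF_{i-1})\leq e^{-z/2}\qquad(z>0).
\end{equation}
By \eqref{eq:W}, $\abs A\leq L+Z$ and $V\leq3L+2Z$. Choose
$\tau\coloneqq1/(Z+3)\leq1/3$. Then
\[
  -L+2\tau\abs A+\tau^2V\leq L(-1+2\tau+3\tau^2)+\frac{2Z(Z+4)}{(Z+3)^2}\leq2 .
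\]
If $s\leq\tau/2$, Lemma~\ref{lem:tensor} gives $\norm{G(-s)-G(0)}\leq4s/\tau$. If
$s>\tau/2$, this bound also holds, because the left side is at most $2$. From
\eqref{eq:increment} we obtain
\[
  \norm{M_i-M_{i-1}}\leq2+4(Z+3)=14+4Z .
\]

\emph{Tail bound.} By \eqref{eq:Z}, the norm of the increment is conditionally
stochastically dominated by $14+8\varepsilon$, where $\varepsilon$ is standard
exponential. For $0<\lambda\leq1/16$ it follows that
\[
  \E\big(\Lambda(\lambda\norm{M_i-M_{i-1}})\mid\cF_{i-1}\big)
  \leq256\lambda^2\,\E\Lambda\Big(\frac{14+8\varepsilon}{16}\Big)
  =256\lambda^2\Big(2e^{7/8}-\frac{19}8\Big)\leq625\lambda^2 .
\]
For $t\leq2$, apply (I1) with $y=nt$, $\lambda=t/1250$ and $w=625n\lambda^2$. This
gives $\P(T_n^*\geq t)\leq2\exp(-nt^2/2500)$. For $t>2$ the probability is zero.
\end{proof}

\subsection{The product of the empirical marginals}\label{app:linear}

From now on let $\mu^j\coloneqq\E k^j_{X^j}$ with $\vX\sim P$, so that
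$\Pi(P^\otimes)=\bigotimes_j\mu^j$. Define
\[
  \zeta(\vx)\coloneqq\sum_{j=1}^d\mu^1\otimes\dots\otimes\mu^{j-1}\otimes
  \big(k^j_{x^j}-\mu^j\big)\otimes\mu^{j+1}\otimes\dots\otimes\mu^d .
\]
Then $\E\zeta(\vX)=0$. This linearization is due to \citet{romano} and is used
for fixed $d$ by \citet{pfister}. The next lemma bounds its remainder by a term
linear in $D$.

\begin{lemma}[linearization]\label{lem:linear}
In Setting~\ref{set:bounded}, $\norm{\zeta(\vx)}\leq1+D$ for all $\vx$. If $u>0$
and $n\geq16Du$, then with probability at least $1-4e^{-u}$ both of the following
hold:
\begin{align}
  \norm[\big]{\Pi(\widehat P_n^\otimes)-\Pi(P^\otimes)}&\leq8\sqrt{Du/n},
  \label{eq:first}\\
  \norm[\Big]{\Pi(\widehat P_n^\otimes)-\Pi(P^\otimes)-\frac1n\sum_{i=1}^n\zeta(\vX_i)}
  &\leq16Du/n.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
If $D=0$, all kernels are constant and there is nothing to prove, so let $D>0$.
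The numbers $\ip{\mu^j,k_x^j}$ and $\norm{\mu^j}^2$ are averages of values of
$k^j$, so they lie in $[1-\omega_j,1]$. Hence
$W(\vx)\coloneqq\sum_j(1-\ip{\mu^j,k^j_{x^j}})$ lies in $[0,D]$. The variable
$W(\vX)$ has mean $L=\sum_j(1-\norm{\mu^j}^2)$ and variance at most $DL$. Using
\eqref{eq:W} for the first inequality,
\begin{equation}\label{eq:single}
  \sum_j\norm{k^j_{x^j}-\mu^j}^2\leq2D,\qquad
  \abs{\ip{\mu^j,k^j_{x^j}-\mu^j}}\leq\omega_j .
\end{equation}
In the expansion of $\norm{\zeta(\vx)}^2$, the diagonal terms therefore sum to at
most $2D$, and the term with indices $j\neq l$ is at most $\omega_j\omega_l$. So
$\norm{\zeta(\vx)}^2\leq2D+D^2\leq(1+D)^2$.

Now use Lemma~\ref{lem:tensor} with $v^j\coloneqq n^{-1}\sum_i(k^j_{X_i^j}-\mu^j)$.
Then $G(1)=\Pi(\widehat P_n^\otimes)$, $G_0=\Pi(P^\otimes)$ and
$G_1=n^{-1}\sum_i\zeta(\vX_i)$. Put $\eta\coloneqq2\sqrt{Du/n}\leq1/2$. We have
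$A=L-n^{-1}\sum_iW(\vX_i)$, to which (I3) applies with $b=D$. The number $V$ is
the squared norm of an average of iid centered vectors in $\bigoplus_j\cH^j$, to
which (I2) applies with $b=\sqrt{2D}$ by \eqref{eq:single}. Thus, with probability
at least $1-4e^{-u}$,
\[
  \abs A\leq\eta\sqrt{L/2}+\eta^2/4\qquad\text{and}\qquad V\leq\eta^2 .
\]
On this event $\tau\coloneqq1/\eta\geq2$ satisfies
\[
  -L+2\tau\abs A+\tau^2V\leq-L+\sqrt{2L}+\eta/2+1\leq\tfrac12+\tfrac14+1\leq2 .
\]
Lemma~\ref{lem:tensor} with $s=1$ gives the bounds $4\eta$ and $4\eta^2$, which
are \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimation}(i)]
By (I2) with $b=2$,
\begin{equation}\label{eq:joint}
  \P\Big(\norm{\Pi(\widehat P_n)-\Pi(P)}>\sqrt{8u/n}\Big)\leq2e^{-u}.
\end{equation}
The bound \eqref{eq:first} holds trivially when $n<16Du$, since its right side
then exceeds $2$. Combine it with \eqref{eq:joint} and the triangle inequality.
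\end{proof}

\subsection{Anti-concentration}\label{app:alternative}

\begin{lemma}[small values of a shifted average]\label{lem:smallball}
Let $\bar Y$ be the average of $n$ iid centered real variables $Y_i$ with
$\abs{Y_i}\leq b$. For all $\delta>0$ and $s\geq0$,
\[
  \P\big(\abs{\delta+\bar Y}\leq s\big)\leq\frac{2s}\delta+\frac{4C_0b}{n\delta}.
\]
\end{lemma}

\begin{proof}
We may assume $s\leq\delta/2$. We may also assume that $Y_1$ has variance
$\sigma^2>0$, since otherwise the probability is zero. Put
$z\coloneqq\sqrt n\delta/(2\sigma)$. The event says that $\sqrt n\,\bar Y/\sigma$
lies in a closed interval of length $4sz/\delta$ contained in $(-\infty,-z]$. The
standard normal mass of this interval is at most
$(4s/\delta)\,z\Phi'(z)\leq s/\delta$, because
$z\Phi'(z)\leq(2\pi e)^{-1/2}<1/4$. Since $\E\abs{Y_1}^3\leq b\sigma^2$, the error
in (I4) at each endpoint is at most
$C_0b/(\sigma\sqrt n\,z)=2C_0b/(n\delta)$.
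\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
Write $\delta\coloneqq\delta(P)\leq2$ and take $C_1\coloneqq32+12C_0$. If $n<16Du$,
the claimed bound exceeds one, so assume $n\geq16Du$. Define the unit vector
$h\coloneqq(\Pi(P)-\Pi(P^\otimes))/\delta$ and
\[
  Y_i\coloneqq\ip[\big]{h,\ \vk_{\vX_i}-\Pi(P)-\zeta(\vX_i)} .
\]
These variables are iid and centered, and $\abs{Y_i}\leq3+D$. On the event
\eqref{eq:second},
\[
  T_n\geq\abs[\big]{\ip{h,\Pi(\widehat P_n)-\Pi(\widehat P_n^\otimes)}}
  \geq\abs{\delta+\bar Y}-16Du/n .
\]
Lemmas~\ref{lem:linear} and~\ref{lem:smallball} now give
\[
  \P(T_n\leq t)\leq4e^{-u}+\frac{2(t+16Du/n)}\delta+\frac{4C_0(3+D)}{n\delta},
\]
which implies the claim because $u\geq1$.
\end{proof}

\subsection{Power of the permutation and bootstrap tests}\label{app:power}

In the remaining proofs $\beta\leq1/4$, and we abbreviate
$\ell\coloneqq\log(1/(\alpha\beta))$ and $r\coloneqq r_n(\alpha,\beta)$. Note that
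$\ell\geq\log(1/\beta)\geq\log4>1$. If $r\leq1$, then $\ell/n\leq\sqrt{\ell/n}$,
so
\begin{equation}\label{eq:rsmall}
  r\leq1\quad\Longrightarrow\quad(1+D)\log(1/\beta)/n\leq r .
\end{equation}
The next lemma is a standard use of Markov's inequality. See \citet{domingo} for
a related treatment of small $B$.

\begin{lemma}[reduction to a fixed threshold]\label{lem:threshold}
Suppose that a constant $y$ satisfies $\P(S^*\geq y)\leq\alpha\beta/4$ for every
fixed data set. Then both tests of Definition~\ref{def:tests} have type II error
at most $\P(S\leq y)+\beta/2$.
\end{lemma}

\begin{proof}
The critical value of the exact test is at most $y$. For the Monte-Carlo test put
$\nu\coloneqq\lfloor\alpha(B+1)\rfloor$. Since $\alpha(B+1)\geq1$, we have
$\nu\geq\alpha(B+1)/2$. If $S>y$ and the test does not reject, at least $\nu$ of
the $S_b^*$ are at least $y$. By Markov's inequality this has probability at most
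$B\alpha\beta/(4\nu)\leq\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Put $t_0\coloneqq50\sqrt{\log(8/(\alpha\beta))/n}\leq80\sqrt{\ell/n}$. By
Theorem~\ref{thm:null}, Lemma~\ref{lem:threshold} applies with $y=nt_0^2$. It
remains to show that $\P(T_n\leq t_0)\leq\beta/2$.

(a) Take $C\coloneqq332C_1$. Since $\delta(P)\leq2$, the assumption forces
$r\leq1$. Apply Theorem~\ref{thm:alternative} with
$u=\log(16/\beta)\leq3\log(1/\beta)$. Together with \eqref{eq:rsmall} this gives
\[
  \P(T_n\leq t_0)\leq\frac\beta4+\frac{83C_1r}{\delta(P)}\leq\frac\beta2 .
\]

(b) Apply Theorem~\ref{thm:estimation}(i) with
$u=\log(12/\beta)\leq3\log(1/\beta)$, and use $3+8\sqrt D\leq\sqrt{73(1+D)}$. With
probability at least $1-\beta/2$,
\[
  T_n\geq\delta(P)-15\sqrt{(1+D)\log(1/\beta)/n}>t_0 .
\]

(c) Since $\widehat P_n^\otimes\in H_0$, we have
$T_n\geq\delta_0(P)-\norm{\Pi(\widehat P_n)-\Pi(P)}$. Apply \eqref{eq:joint} with
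$u=\log(4/\beta)\leq2\ell$. With probability at least $1-\beta/2$ we get
$T_n\geq\delta_0(P)-4\sqrt{\ell/n}>t_0$.
\end{proof}

\subsection{Power of the multiscale test}\label{app:multiscale}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:minimax}]
The level is valid, as for every permutation test. Since $\rho_n^*\leq2$, the
upper bound in (ii) follows from (i). It remains to bound the type II error.

\emph{The threshold.} Fix the data and $K$, and condition on the sets
$\Psi^j(I_{K,b})$ for all $j$ and $b$. The restrictions of the $\Psi^j$ to the
blocks are then independent uniform bijections onto these sets. Hence the
variables $U_b\coloneqq m_K(T^*_{K,b})^2$ are conditionally independent, and
Theorem~\ref{thm:null} applies to each block. Under the conditional law,
\[
  \E U_b\leq2,\qquad
  \E e^{U_b/5000}\leq1+\int_0^\infty2e^{x}e^{-2x}\,\mathrm dx=3 .
\]
With $\lambda\coloneqq10^{-8}$ it follows that
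\[
  \E e^{\lambda U_b}=1+\lambda\E U_b+\E\Lambda(\lambda U_b)
  \leq1+2\lambda+2(5000\lambda)^2\leq e^{5\lambda/2}.
\]
Markov's inequality gives $\P(\sum_bU_b-3K\geq y)\leq e^{-\lambda y-\lambda K/2}$.
Removing the conditioning and summing over $K$, we obtain
$\P(S_n^*\geq y)\leq(2/\lambda)e^{-\lambda y}$. Since $\ell>1$,
Lemma~\ref{lem:threshold} applies with $y=C_2\ell$ for a universal constant $C_2$.

\emph{The alternative.} Let $\delta(P)\geq Cr$ with $C\geq4$. Then $r\leq1/2$ and
$\ell\leq n/4$. Choose a power of two $K$ with
$\log(1/\beta)\leq K<2\log(1/\beta)$. Then $K\leq n$ and $Km_K\geq n/2$, and
\eqref{eq:rsmall} gives $(1+D)/m_K\leq4r$.

If $S_n\leq C_2\ell$, then $K^{-1}\sum_bT_{K,b}^2\leq2(C_2+6)\ell/n$. In that case
at least $K/2$ blocks satisfy
\[
  T_{K,b}\leq t_1\coloneqq2\sqrt{(C_2+6)\ell/n}.
\]
Theorem~\ref{thm:alternative} with sample size $m_K$ and $u=9$ shows that each
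block does so with probability at most
\[
  4e^{-9}+\frac{C_1(t_1+36r)}{Cr}
  \leq4e^{-9}+\frac{C_1(2\sqrt{C_2+6}+36)}{C}\leq e^{-6},
\]
provided the universal constant $C$ is large enough. The blocks are independent,
so
\[
  \P(S_n\leq C_2\ell)\leq2^Ke^{-3K}\leq e^{-2K}\leq\beta^2\leq\beta/2 .
\]
Lemma~\ref{lem:threshold} now bounds the type II error by $\beta$.
\end{proof}

\section{Proofs of the lower bounds}

\subsection{Two families of distributions}

We work in Setting~\ref{set:normalized} and order the variables so that
$\kappa=\sqrt{\omega_1\omega_2}$. Choose $\vx,\vy\in\cX$ such that
$\theta_j\coloneqq1-k^j(x^j,y^j)\geq\omega_j/2$ for all $j$, and put
$\Theta\coloneqq\sum_j\theta_j\geq D/2$.

The first family is the usual perturbation of a $2\times2$ table. For
$t\in[0,1/2]$, let $Q_t$ be the following law. We have $X^j=x^j$ for $j\geq3$.
The pair $(X^1,X^2)$ equals each of $(x^1,x^2)$ and $(y^1,y^2)$ with probability
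$(1+t)/4$, and each of $(x^1,y^2)$ and $(y^1,x^2)$ with probability $(1-t)/4$.
Then $Q_t^\otimes=Q_0$. With $w^j\coloneqq k^j_{x^j}-k^j_{y^j}$,
\[
  \Pi(Q_t)-\Pi(Q_0)=\frac t4\,w^1\otimes w^2\otimes\bigotimes_{j\geq3}k^j_{x^j},
  \qquad\norm{w^j}^2=2\theta_j .
\]
Consequently,
\begin{equation}\label{eq:Q}
  \delta(Q_t)=\frac t2\sqrt{\theta_1\theta_2}\geq\frac{\kappa t}4,\qquad
  \KL(Q_t\|Q_0)\leq t^2,\qquad\KL(Q_0\|Q_t)=-\tfrac12\log(1-t^2)\leq t^2 .
\end{equation}
The middle bound uses that the Kullback-Leibler divergence $\KL$ is at most the
$\chi^2$-divergence.

The second family produces the dependence on $D$. We use it only when $D\geq16$,
so that $\Theta\geq8$. For $p\in[0,1/\Theta]$, let $P_p$ put mass $1-p$ on $\vx$
and mass $p$ on $\vy$. Then $P_0\in H_0$. Pairing with the unit vector $\vk_\vx$,
and using $1-e^{-a}\geq a/2$ on $[0,1]$, gives
\begin{equation}\label{eq:P}
  \delta(P_p)\geq1-p+p\prod_j(1-\theta_j)-\prod_j(1-p\theta_j)
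  \geq1-2p-e^{-p\Theta}\geq\frac{p\Theta}4 .
\end{equation}

We use the two-point method in the following standard form.

\begin{lemma}[two-point bound]\label{lem:twopoint}
Let $\alpha,\beta\in(0,1/4]$. Suppose that a test based on $n$ iid observations
rejects with probability at most $\alpha$ under $Q$, and with probability at
least $1-\beta$ under $Q'$. Then $n\KL(Q'\|Q)\geq\frac14\log(1/\alpha)$ and
$n\KL(Q\|Q')\geq\frac14\log(1/\beta)$.
\end{lemma}

\begin{proof}
Let $a\leq\alpha$ and $a'\geq3/4$ be the two rejection probabilities. By the data
processing inequality,
\[
  n\KL(Q'\|Q)\geq a'\log\frac{a'}a+(1-a')\log\frac{1-a'}{1-a}
  \geq\frac34\log\frac1\alpha-\log2\geq\frac14\log\frac1\alpha .
\]
The second claim follows by exchanging the hypotheses.
\end{proof}

\subsection{Testing}\label{app:lowertest}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}(ii)]
Take $t\coloneqq\min\{\frac12,\frac13\sqrt{\ell/n}\}$. Then
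$nt^2<\ell/8\leq\frac14\max\{\log(1/\alpha),\log(1/\beta)\}$. By \eqref{eq:Q} and
Lemma~\ref{lem:twopoint}, every test with valid level $\alpha$ has type II error
larger than $\beta$ at $Q_t$. Therefore
\begin{equation}\label{eq:lower1}
  \rho_n^*(\alpha,\beta)\geq\frac\kappa{12}\min\big\{1,\sqrt{\ell/n}\big\}.
\end{equation}
If $D<16$, then $\min\{1,r\}\leq17\min\{1,\sqrt{\ell/n}\}$ and we are done.

If $D\geq16$, take $p\coloneqq\min\{1/\Theta,\log(1/\beta)/(4n)\}\leq1/8$. Under
$P_p$, all observations equal $\vx$ with probability
$(1-p)^n\geq e^{-2pn}\geq\sqrt\beta\geq2\beta$. On this sample a test with valid
level $\alpha$ rejects with probability at most $1/4$, because $P_0\in H_0$. Its
type II error at $P_p$ is thus at least $3\beta/2$. By \eqref{eq:P},
\[
  \rho_n^*(\alpha,\beta)\geq\frac{p\Theta}4
  \geq\frac1{32}\min\Big\{1,\frac{D\log(1/\beta)}n\Big\}.
\]
Together with \eqref{eq:lower1} and $\kappa\leq2$, this proves the claim.
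\end{proof}

\begin{remark}[laws with densities]
For Gaussian kernels, the lower bound does not rely on atoms. Adding independent
$\mathcal N(0,s^2I)$ noise to the observations preserves $H_0$, and a randomized
test can add this noise itself. By dominated convergence, the values of $\delta$
at the smoothed laws tend to $\delta(Q_t)$ and $\delta(P_p)$ as $s\to0$. So the
bound also holds when both hypotheses are restricted to laws with smooth
densities.
\end{remark}

\subsection{Estimation}\label{app:lowerest}

\begin{proof}[Proof of Theorem~\ref{thm:estimation}(ii)]
Suppose that two laws satisfy $\delta(Q')-\delta(Q)\geq2\epsilon>0$ and
$n\KL(Q\|Q')<\frac14\log(1/\beta)$. Then under one of them the estimation error is
at least $\epsilon$ with probability larger than $\beta$. Otherwise, comparing
$\widehat\delta_n$ with the midpoint of $\delta(Q)$ and $\delta(Q')$ would
contradict Lemma~\ref{lem:twopoint} with $\alpha=\beta$.

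If $D<16$, take $Q=Q_0$ and $Q'=Q_t$ with
$t\coloneqq\min\{\frac12,\frac13\sqrt{\log(1/\beta)/n}\}$. By \eqref{eq:Q} we can
choose $\epsilon=\kappa t/8$, which is of the required order.

If $D\geq16$, put
\[
  N\coloneqq\bigg\lceil\sqrt{\frac{20n}{\Theta\log(1/\beta)}}\bigg\rceil,\qquad
  p_i\coloneqq\frac{i^2}{N^2\Theta}\quad(0\leq i\leq N).
\]
We have $\delta(P_{p_0})=0$, and $\delta(P_{p_N})\geq1/4$ by \eqref{eq:P}. Hence
$\delta(P_{p_i})-\delta(P_{p_{i-1}})\geq1/(4N)$ for some $i\geq1$. Bounding $\KL$
by the $\chi^2$-divergence and using $p_i\leq1/8$,
\[
  n\KL(P_{p_{i-1}}\|P_{p_i})\leq\frac{n(p_i-p_{i-1})^2}{p_i(1-p_i)}
  \leq\frac{32n}{7N^2\Theta}<\frac14\log\frac1\beta .
\]
We can therefore choose
\[
  \epsilon=\frac1{8N}\geq\frac1{16}
  \min\bigg\{1,\sqrt{\frac{\Theta\log(1/\beta)}{20n}}\bigg\}.
\]
Since $\Theta\geq(1+D)/4$ and $\kappa\leq2$, this is again of the required order.
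\end{proof}

\end{document}
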